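\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\I}{\mathscr{I}}
\newcommand{\Cl}{\mathscr{C}}

\title{Nearly neighbourly boxes in dimension three:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, computer-free proof is given of the theorem of Bojarski, Kisielewicz and Przes{\l}awski that the largest nearly neighbourly families of standard boxes in $\mathbb R^3$ have 12 members. The theorem is reduced, by an inequality for neighbourhoods of independent sets, to an elementary statement about 13 intervals on a line.
\end{abstract}

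\section{Introduction}

By an \emph{interval} we mean a closed bounded interval of positive length, and by a \emph{standard box} in $\mathbb R^n$ a product $x=x_1\times\cdots\times x_n$ of intervals. Two intervals are \emph{adjacent} if they meet in a single point, that is, if one of them ends where the other starts. For boxes $x,y$ we write $x\sim_i y$ if $x_i$ and $y_i$ are adjacent, and we call $x,y$ adjacent if $x\sim_i y$ for some $i$. This turns the set of standard boxes in $\mathbb R^n$ into a graph $\I^n$. Its cliques are the \emph{nearly neighbourly} families, and $b_n$ stands for their maximum cardinality.

The purpose of this note is to give an elementary proof of the equality $b_3=12$ (Theorem~\ref{main}), which is due to Bojarski, Kisielewicz and Przes{\l}awski \cite{BKP}. They went on to classify the families with 12 members; the classification is not considered here.

The problem is a special case of one studied by Zaks \cite{Zaks1}: how many convex polytopes of a given kind can be placed so that any two are separated by a hyperplane containing a facet of each? A counting argument of Perles \cite{Perles} gives the bound $2^m$ for polytopes with at most $m$ facets, whence $b_n\le 4^n$. More is known about \emph{neighbourly} families, in which any two members meet in a set of dimension $n-1$. For simplices, see \cite{GKP} and the references there. For standard boxes the maximum is $n+1$ \cite{Zaks2}, and variants that allow intersections of lower dimension are investigated in \cite{Alon,AGKP}.

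As for nearly neighbourly boxes, clearly $b_1=2$, and the equality $b_2=5$ is credited in \cite{BKP} to Simon (see \cite{Simon}). The only earlier proof of $b_3=12$ that we know of is the original one. It compresses the projections of a clique onto the three axes, lists the possible projections by integer programming, and excludes 13 boxes by a further computer search over pairs of projections. We take from \cite{BKP} the description of a clique by three triangle-free graphs, the use of the 5-cycles that arise from planar cliques, and the example with 12 boxes. The computations are replaced by Propositions~\ref{expansion} and~\ref{thirteen}. Everything that we use is proved below.

We first fix some notation. If an interval $x$ ends where an interval $y$ starts, then $x$ is a \emph{left neighbour} of $y$, and $y$ is a \emph{right neighbour} of $x$. For a set $S$ of vertices of a graph, $N(S)$ is the set of vertices adjacent to at least one member of $S$. If $S$ is independent, then $S\cap N(S)=\emptyset$.

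\begin{proposition}\label{basic}
\leavevmode
\begin{itemize}
\item[$(1)$] The graph $\I^1$ has no triangles.
\item[$(2)$] If $x$ is a left neighbour and $z$ a right neighbour of an interval $y$, then $y$ is the only interval adjacent to both $x$ and $z$.
\end{itemize}
\end{proposition}

\begin{proof}
Three pairwise adjacent intervals would have disjoint interiors, and the middle one would keep the other two apart. This proves (1). In (2), a left neighbour of $x$ misses $z$, and a right neighbour of $z$ misses $x$. So a common neighbour starts where $x$ ends and ends where $z$ starts.
\end{proof}

Given a clique $\Cl$ in $\I^n$, let $G_i$ be the graph on $\Cl$ with adjacency $\sim_i$. The graphs $G_i$ are triangle-free, and each pair of members of $\Cl$ is an edge of at least one of them.

\section{Maximum cliques in \texorpdfstring{$\I^2$}{dimension 2}}

The following fact appears in \cite[Section 3]{BKP}. Its proof is the usual argument for the Ramsey number $R(3,3)=6$; compare \cite{GG}.

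\begin{lemma}\label{plane}
A clique in $\I^2$ has at most five members. If it has five, then $G_1$ and $G_2$ are $5$-cycles.
\end{lemma}

\begin{proof}
Three neighbours of a vertex in one of the two graphs would be independent there, and so would form a triangle in the other. Thus all degrees in $G_1$ and $G_2$ are at most 2, and there are at most five vertices. If there are five, then all degrees equal 2. A 2-regular graph on five vertices is a cycle.
\end{proof}

We shall apply this to a clique in $\I^3$. A subset that is independent in $G_3$ becomes a clique of the same size in $\I^2$ when the third coordinate is dropped. Hence it has at most five members, and if it has five, it induces a 5-cycle in $G_2$.

\section{Independent sets. A lower bound for the number of neighbours}

\begin{lemma}\label{pair}
Let $\Cl$ be a clique in $\I^3$, and let $x,y$ be two of its members that are not adjacent in $G_1$. Let $W$ consist of those members of $\Cl\setminus\{x,y\}$ that are adjacent in $G_1$ to neither $x$ nor $y$. Then $|W|\le 6$.
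\end{lemma}

\begin{proof}
Exchanging the last two coordinates if necessary, we may assume that $x\sim_2 y$. As $G_2$ is triangle-free, $W$ is the disjoint union of
\[
U=\{w\in W\colon w\sim_2 y\},\qquad V=\{w\in W\colon w\sim_2 x\},\qquad T=W\setminus(U\cup V).
\]
The members of $T\cup U$ are adjacent to $x$ in neither $G_1$ nor $G_2$, so they are adjacent to $x$ in $G_3$. Therefore $T\cup U$ is independent in $G_3$, and $|T\cup U|\le5$. Any two members of $U$ have the common neighbour $y$ in $G_2$ and the common neighbour $x$ in $G_3$, so they are adjacent in $G_1$. Therefore $|U|\le2$. In the same way, $T\cup V$ is independent in $G_3$, $|T\cup V|\le 5$ and $|V|\le2$.

Suppose that $|W|\ge7$. Then $|U|=|V|=2$ and $|T|=3$, and both $T\cup U$ and $T\cup V$ induce 5-cycles in $G_2$. Since $U$ is independent in $G_2$, the set $T$ induces an edge $ac$ and an isolated vertex $b$. We can thus write $U=\{u,u'\}$ and $V=\{v,v'\}$ so that the two cycles are $b,u,a,c,u'$ and $b,v,a,c,v'$. In particular, $G_2$ contains the seven edges of the diagram
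\[
\begin{array}{ccccc}
u & - & b & - & v'\\
| &   & | &   & |\\
a & - & v & - & x
\end{array}
\]
Moreover $a\not\sim_2 v'$ and $u\not\sim_2 x$, because these pairs have the common neighbours $c$ and $y$, respectively.

Now look at the intervals on the second axis. After a reflection, $b_2$ is a left neighbour of $v_2$. If $a_2$ were a left neighbour of $v_2$ and $v'_2$ a right neighbour of $b_2$, then $a_2$ would end where $v'_2$ starts, contrary to $a\not\sim_2v'$. So either $a_2$ is a right neighbour of $v_2$, or $v'_2$ is a left neighbour of $b_2$. Proposition~\ref{basic}(2) gives $u_2=v_2$ in the first case and $x_2=b_2$ in the second. In both cases $u\sim_2x$, a contradiction.
\end{proof}

Larger independent sets are reduced to pairs by cutting boxes in two.

\begin{proposition}\label{expansion}
Let $\Cl$ be a finite clique in $\I^3$. In the graph $G_1$, every independent set $S$ with $|S|\ge2$ satisfies
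\[
|N(S)|\ge |S|+|\Cl|-10.
\]
\end{proposition}

\begin{proof}
Fix two members $x,y$ of $S$. Discard the boxes of $N(S)$, and cut each $z\in S\setminus\{x,y\}$ into two boxes by dividing $z_1$ at an interior point that is not an endpoint of $x_1$ or $y_1$.

The result is again a clique. Indeed, the two parts of $z$ are adjacent to each other. Every adjacency between $z$ and another member of $\Cl\setminus N(S)$ occurs in the second or third coordinate, so it survives the cutting. Furthermore, no box of the new clique is adjacent to $x$ or $y$ in the first coordinate. By Lemma~\ref{pair}, the new clique has at most 8 members. Thus $|\Cl|-|N(S)|+(|S|-2)\le 8$.
\end{proof}

\begin{remark}
The case $|S|=3$ can also be deduced from $R(3,3)=6$ and Graham's theorem \cite{Graham} that every 2-colouring of the edges of $K_8$ with a 5-cycle removed contains a monochromatic triangle.
\end{remark}

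\section{Thirteen intervals on a line}

A \emph{system} of intervals is a finite list in which repetitions are allowed. We regard it as a graph, with repeated intervals counted as different vertices.

\begin{proposition}\label{thirteen}
Every system of $13$ intervals contains an independent set $S$ such that $|S|\ge2$ and $|N(S)|\le|S|+2$.
\end{proposition}

\begin{proof}
Suppose, on the contrary, that
\begin{equation}\label{surplus}
|N(S)|\ge|S|+3\quad\text{for every independent set $S$ with $|S|\ge2$.}
\end{equation}
Since $|S|+|N(S)|\le13$, no independent set has more than five members.

There is a non-adjacent pair, and by \eqref{surplus} one of its members has at least three neighbours, hence two on the same side. After a reflection we may assume that these are left neighbours. Let $p$ be the leftmost point at which at least two members end, and let $A$ be the set of members ending at $p$. Two members of $A$ have at most one left neighbour each, so by \eqref{surplus} at least three members start at $p$. Hence there is a rightmost point $q$ at which at least two members start, and $q\ge p$. Let $Z$ be the set of members starting at $q$. By the symmetric argument, at least three members end at $q$. The choice of $p$ and $q$ ensures that
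\begin{equation}\label{one}
\begin{array}{l}
\text{a member starting before $p$ has at most one left neighbour;}\\
\text{a member ending after $q$ has at most one right neighbour.}
\end{array}
\end{equation}
A reflection of the line exchanges the roles of $(p,A)$ and $(q,Z)$.

\medskip\noindent\textbf{Case 1:} $p=q$.
Here $|A|,|Z|\ge3$, and every member of $A$ is adjacent to every member of $Z$. As there are no triangles, $N(A)$ and $N(Z)$ are disjoint, so \eqref{surplus} gives $|A|+|Z|+6\le13$. By symmetry we may assume that $|Z|=3$.

Any two members of $A$ have the same three right neighbours. By \eqref{surplus} and \eqref{one}, each member of $A$ has exactly one left neighbour, and these neighbours are all different. There are at least three of them, so two, say $x$ and $y$, are non-adjacent.

Both $x$ and $y$ end before $p$, so all their neighbours start before $p$. The only members of $Z\cup N(Z)$ that start before $p$ are those of $A$. Thus exactly two members of $N(\{x,y\})$ lie in $Z\cup N(Z)$. By \eqref{surplus}, at most $13-3-6=4$ members lie outside $Z\cup N(Z)$, and $x,y$ are among them. Hence $|N(\{x,y\})|\le2+2$, contrary to \eqref{surplus}.

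\medskip\noindent\textbf{Case 2:} $p<q$.
Now $A\cup Z$ is an independent set of size $k=|A|+|Z|\ge4$. By Proposition~\ref{basic}(2), the set $M=N(A)\cap N(Z)$ consists of copies of $[p,q]$. So $M$ is independent and $N(M)\subseteq A\cup Z$. By \eqref{surplus},
\begin{equation}\label{count}
13\ge k+|N(A)|+|N(Z)|-|M|\ge 2k+6-|M|.
\end{equation}
If $|M|\ge2$, then \eqref{surplus} gives $k\ge|M|+3$, and the right-hand side of \eqref{count} is at least $|M|+12\ge14$. Hence $|M|\le1$. This forces $|M|=1$, $k=4$ and equality throughout \eqref{count}. That is,
\[
|A|=|Z|=2,\qquad |N(A)|=|N(Z)|=5,
\]
and these four sets cover the system.

Divide $N(A)\setminus M$ into the set $L$ of left neighbours and the set $B$ of right neighbours of members of $A$. Likewise divide $N(Z)\setminus M$ into the set $Y$ of left neighbours and the set $R$ of right neighbours of members of $Z$. The system is now partitioned as follows:
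\[
\begin{array}{ll@{\qquad}ll}
L: & \text{end before $p$,} & R: & \text{start after $q$,}\\
A: & \text{end at $p$,} & Z: & \text{start at $q$,}\\
B: & \text{start at $p$,} & Y: & \text{end at $q$,}\\
M: & \text{the interval $[p,q]$.}
\end{array}
\]
We have $|L|+|B|=4$, and $|L|\le2$ by \eqref{one}. The six members of $L\cup B\cup Z$ cannot be independent. But $B$ and $Z$ are independent, $L\cup B$ is disjoint from $N(Z)$, and no interval of $L$ meets an interval of $B$. Therefore $L$ consists of two adjacent intervals, and $|B|=2$. By symmetry, $R$ consists of two adjacent intervals, and $|Y|=2$.

By \eqref{one}, each member of $L$ has exactly one neighbour in $A$. It also has one in $L$, and it has none in $B\cup M\cup Z\cup R$, whose members start at $p$ or later. Suppose that both members of $L$ have a neighbour in $Y$. These neighbours are different, as there are no triangles. Thus each member of $Y$ has a left neighbour in $L$, and by \eqref{one} it has no other left neighbour. Then $N(Y)=L\cup Z$ has four members, contrary to \eqref{surplus}.

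Consequently some $x\in L$ has only two neighbours. By symmetry, so has some $y\in R$. The pair $\{x,y\}$ is independent and violates \eqref{surplus}.
\end{proof}

\section{Maximum cliques in \texorpdfstring{$\I^3$}{dimension 3}}

For the lower bound we use the family of \cite[Example 1]{BKP}, written in a form that is quick to verify.

\begin{example}\label{twelve}
Take the four boxes
\[
Q(i,j)=[i,i+1]\times[3+j,4+j]\times[1+j,4-i],\qquad i,j\in\{0,1\},
\]
and their images under $\sigma$ and $\sigma^2$, where $\sigma(x_1\times x_2\times x_3)=x_3\times x_1\times x_2$. Two different boxes $Q(i,j)$ are adjacent in the first or the second coordinate. The box $Q(i,j)$ is adjacent to
\[
\sigma Q(k,l)=[1+l,4-k]\times[k,k+1]\times[3+l,4+l]
\]
in the first coordinate if $i=l$, and in the third if $i\ne l$. Every other pair is carried to one of these by a power of $\sigma$. So the twelve boxes form a clique.
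\end{example}

\begin{theorem}[Bojarski, Kisielewicz and Przes{\l}awski]\label{main}
$b_3=12$.
\end{theorem}

\begin{proof}
Example~\ref{twelve} shows that $b_3\ge12$. A clique with more than 12 members would contain a clique $\Cl$ with exactly 13. Its graph $G_1$ is the graph of the system of intervals $(x_1)_{x\in\Cl}$. By Proposition~\ref{expansion}, every independent set $S$ of this system with $|S|\ge2$ satisfies $|N(S)|\ge|S|+3$. This contradicts Proposition~\ref{thirteen}.
\end{proof}

\end{document}
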